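\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Slicing well separated measures without fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'ar\'any, Hubard and Jer\'onimo proved that prescribed fractions of $d$ well
separated nice measures in $\R^d$ are cut off by exactly one positive
transversal halfspace. We give a short proof that uses no fixed point theorem,
no induction and no result on common tangents. The halfspace is found by
minimizing the largest error.
\end{abstract}

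\section{Slicing convex bodies}

There is exactly one point that divides an interval in a given ratio, and the
proof needs only continuity and monotonicity. Is anything deeper needed to
divide several convex bodies at once, each in its own ratio? We show that for
well separated bodies the answer is no.

Write $[n]=\{1,\dots,n\}$. Nonempty compact convex sets $K_1,\dots,K_n$ in
$\R^d$, $n\le d+1$, are {\sl well separated} if $x_1,\dots,x_n$ are affinely
independent whenever $x_i\in K_i$ for all $i\in[n]$. A {\sl convex body} is a
compact convex set with interior points. Kramer and N\'emeth \cite{KN}, and then
Klee, Lewis and von Hohenbalken \cite{KLH}, studied the spheres that support
$d+1$ well separated sets. B\'ar\'any, Hubard and Jer\'onimo \cite{BHJ} passed
from supporting to slicing. Theorems 1, 2 and 3 below are theirs, and keep their
numbers.

\begin{teo}\label{sphere}
Let $K_1,\dots,K_{d+1}$ be well separated convex bodies in $\R^d$ and let
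$\al\in[0,1]^{d+1}$. Exactly one Euclidean ball $B$ has a boundary that meets
every $K_i$ and satisfies $\Vol(B\cap K_i)=\al_i\Vol K_i$ for all $i\in[d+1]$.
\end{teo}

For hyperplanes the starting point is the following result of Bisztriczky
\cite{Bi} and of Cappell et al.\ \cite{Ca}. Other proofs are due to Lewis, von
Hohenbalken and Klee \cite{LHK}, who use Kakutani's theorem, and to Castillo,
Doolittle and Samper \cite{CDS}, who use polarity and induction.

\medskip
\textbf{Theorem C.} \emph{Let $K_1,\dots,K_d$ be well separated convex bodies in
$\R^d$ and let $I\subset[d]$. Exactly two hyperplanes touch all the bodies and
have those indexed by $I$ on one side and the rest on the other.}
\medskip

To single out one of the two we need an orientation. Let $K_1,\dots,K_d$ be well
separated and put $K=K_1\times\dots\times K_d$. For $a=(a_1,\dots,a_d)\in K$
define
\[
L_a(x)=\det\begin{pmatrix} x&a_1&\cdots&a_d\\ 1&1&\cdots&1\end{pmatrix},
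\qquad x\in\R^d .
\]
This is an affine function whose zero set is the hyperplane
$\aff\{a_1,\dots,a_d\}$. The halfspaces $\{L_a\le0\}$, $a\in K$, are the {\sl
positive transversal halfspaces}. This agrees with \cite{BHJ}, where the outer
unit normal $v$ is chosen to make the determinant $L_a(a_1+v)$ positive.

\begin{teo}\label{halfsp}
Let $K_1,\dots,K_d$ be well separated convex bodies in $\R^d$ and let
$\al\in[0,1]^d$. Exactly one positive transversal halfspace $H$ satisfies
$\Vol(H\cap K_i)=\al_i\Vol K_i$ for all $i\in[d]$.
\end{teo}

Theorem C corresponds to $\al\in\{0,1\}^d$. We will not use it, so it gets a new
proof as well.

\section{Slicing measures}

For a finite Borel measure $\mu$ on $\R^d$ and a unit vector $v$, let
\begin{align*}
t_0(v)&=\inf\{t:\ \mu\{x:\langle v,x\rangle\le t\}>0\},\\
t_1(v)&=\sup\{t:\ \mu\{x:\langle v,x\rangle\le t\}<\mu(\R^d)\}.
\end{align*}
As in \cite{BHJ}, the {\sl support} of $\mu$ is the intersection, over all $v$,
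of the slabs $\{x: t_0(v)\le\langle v,x\rangle\le t_1(v)\}$.

\begin{defi}\label{nice}
The measure $\mu$ is {\sl nice} if
\begin{enumerate}
\item[\rm(i)] $t_0$ and $t_1$ take only finite values,
\item[\rm(ii)] every hyperplane has measure zero,
\item[\rm(iii)] the slab $\{x:s_0\le\langle v,x\rangle\le s_1\}$ has positive
measure whenever $t_0(v)\le s_0<s_1\le t_1(v)$.
\end{enumerate}
\end{defi}

Under (i) the measure is nonzero and its support is compact and convex. The
support carries all the mass, because its complement is covered by open
halfspaces of measure zero, and countably many of them suffice. Here is the main
theorem of \cite{BHJ}.

\begin{teo}\label{meas}
Let $\mu_1,\dots,\mu_d$ be nice measures on $\R^d$ whose supports
$K_1,\dots,K_d$ are well separated, and let $\al\in[0,1]^d$. Exactly one
positive transversal halfspace $H$ satisfies $\mu_i(H)=\al_i\,\mu_i(K_i)$ for all
$i\in[d]$.
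\end{teo}

\begin{cor}\label{weak}
Such a halfspace still exists if the measures satisfy only {\rm(i)} and
{\rm(ii)}.
\end{cor}

Volume restricted to a convex body is a nice measure with that body as its
support, so Theorem~\ref{meas} contains Theorem~\ref{halfsp}. We prove
Theorem~\ref{meas} and its corollary in Sections 3 and 4, and deduce
Theorem~\ref{sphere} in Section 5.

\smallskip
\textbf{Remark 1.} In \cite{BHJ}, existence comes from Brouwer's theorem, applied
to a map built from Steiner points of sections, followed by a limit argument when
some $\al_i$ is $0$ or $1$. Uniqueness is reduced to Theorem C. Breuer \cite{Br}
and Karasev \cite{Ka} prove existence under weaker separation hypotheses, by the
Poincar\'e--Miranda theorem and by theorems of Borsuk--Ulam type, respectively.
The version for finite sets is due to Steiger and Zhao \cite{SZ}. Borzechowski et
al.\ \cite{Bo} report a gap in its inductive proof and give two new proofs, one
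relying on Theorem~\ref{halfsp} and the other on the Poincar\'e--Miranda theorem.
The proof below uses only that a continuous function on a compact set has a
minimum, that a segment is connected, and that a point can be separated from a
compact convex set not containing it. It treats all $\al\in[0,1]^d$ at once.

\smallskip
\textbf{Remark 2.} Several ingredients are old. Lemma~\ref{orient}(a) and
Lemma~\ref{sep} are standard (see \cite[Propositions 1 and 2]{BHJ}), and we
include their proofs. Turning a hyperplane about its intersection with another is
a familiar device, see for instance \cite[Lemma 2.4]{Ru}. The closest relative of
our existence proof that we know is the work of Chiu, Choudhary and Mulzer
\cite{CCM}, who reach the cut for finite sets by a sequence of rotations that
increase a potential. Lowering a maximal error by adding a small function with
suitable signs is the classical argument of Chebyshev approximation. What appears
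to be new is that well separation supplies exactly this function, and that the
theorem then follows directly.

\section{Transversal functions}

Fix well separated compact convex sets $K_1,\dots,K_d$ in $\R^d$. We work in the
$(d+1)$-dimensional space of affine functions on $\R^d$, with any norm. Call such
a function {\sl transversal} if it is not identically zero and has a zero in
every $K_i$. Call it {\sl positive} if it equals $cL_a$ for some $c>0$ and
$a\in K$. (This word refers to orientation, not to the values of the function.)
Positive functions are transversal, and the positive transversal halfspaces are
the sets $\{f\le0\}$ with $f$ positive.

\begin{lem}\label{orient}
{\rm(a)} If $f$ is transversal, then exactly one of $f$ and $-f$ is positive.

{\rm(b)} If a segment consists of transversal functions and one of them is
positive, then all of them are.
\end{lem}

{\bf Proof.} (a) The set $Z$ of all $a\in K$ with $f(a_1)=\dots=f(a_d)=0$ is
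nonempty and convex. The function $L_a$ is a multiple of $f$ exactly when
$a\in Z$, and then $L_a=c(a)f$ with $c(a)\ne0$. As $c$ is continuous on $Z$, it
has constant sign.

(b) The set $P=\{L_a/\|L_a\|:a\in K\}$ is compact. By (a), it is disjoint from
$-P$, and $f\mapsto f/\|f\|$ maps the segment into $P\cup(-P)$. The image is
connected and meets $P$, so it lies in $P$. \fin

\begin{lem}\label{sep}
For every $I\subset[d]$ there is an affine function $h$ with $h>0$ on $K_i$ for
$i\in I$ and $h<0$ on $K_i$ for $i\notin I$.
\end{lem}

{\bf Proof.} Put $\sigma_i=1$ for $i\in I$ and $\sigma_i=-1$ otherwise. Let
$C\subset\R^{d+1}$ be the convex hull of the $d$ compact convex sets
$\sigma_i(K_i\times\{1\})$. Each point of $C$ is a convex combination of vectors
$\sigma_1(x_1,1),\dots,\sigma_d(x_d,1)$ with $x_i\in K_i$. These are linearly
independent, so $0\notin C$. Take a linear functional $\varphi$ with $\varphi>0$
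on $C$, and set $h(x)=\varphi(x,1)$. \fin

Now suppose that $K_i$ is the support of the nice measure $\mu_i$, scaled so that
$\mu_i(K_i)=1$. For an affine function $f\ne0$ put
\[
m_i(f)=\mu_i\{f\le0\}.
\]
Clearly $m_i(cf)=m_i(f)$ for $c>0$. The zero set of $f$ is null by (ii), so $m_i$
is continuous by dominated convergence. It is also strictly monotone:

\begin{lem}\label{mono}
If $f$ and $g$ are transversal and $f>g$ on $K_i$, then $m_i(f)<m_i(g)$.
\end{lem}

{\bf Proof.} Let $c>0$ be the minimum of $f-g$ on $K_i$. Then $g\le-c$ on the
nonempty set $K_i\cap\{f\le0\}$. Since $g$ also has a zero in $K_i$, it takes
both values $-c$ and $0$ there. By (ii) and (iii), the slab $\{-c<g<0\}$ has
positive measure. Hence $m_i(f)\le\mu_i\{g\le-c\}<m_i(g)$. \fin

\section{Proof of Theorem \ref{meas}}

{\bf Existence.} Consider the largest error
\[
E(f)=\max_{i\in[d]}|m_i(f)-\al_i| .
\]
The continuous function $a\mapsto E(L_a)$ attains its minimum on the compact set
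$K$, say at $a$. Then $f=L_a$ minimizes $E$ among all positive functions. We must
show that $E(f)=0$, so suppose that $E(f)>0$. Take $h$ from Lemma~\ref{sep} for
the set
\[
I=\{i:\ m_i(f)>\al_i\ \text{ or }\ m_i(f)=1\},
\]
and put $f_\eps=f+\eps h$.

For all small $\eps>0$ the function $f_\eps$ is transversal. Indeed, if $i\in I$,
then $m_i(f)>0$, so by (ii) there is $p\in K_i$ with $f(p)<0$. For small $\eps>0$
we get $f_\eps(p)<0<f_\eps(a_i)$, and $f_\eps$ has a zero in $K_i$. If
$i\notin I$, then $m_i(f)<1$, so there is $p\in K_i$ with $f(p)>0$, and
$f_\eps(a_i)<0<f_\eps(p)$ gives the same conclusion. By Lemma~\ref{orient}(b),
$f_\eps$ is therefore positive for all small $\eps>0$.

If $m_i(f)>\al_i$, then $i\in I$, and $m_i(f_\eps)<m_i(f)$ by Lemma~\ref{mono}.
If $m_i(f)<\al_i$, then $i\notin I$, and likewise $m_i(f_\eps)>m_i(f)$. Since
$m_i(f_\eps)\to m_i(f)$ as $\eps\to0$, for small $\eps>0$ every nonzero error
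strictly decreases, while every zero error stays below $E(f)$. Thus
$E(f_\eps)<E(f)$, contrary to the choice of $f$.

\medskip
{\bf Uniqueness.} Let $f$ and $g$ be positive functions that define different
halfspaces. Then the segment from $f$ to $-g$ does not contain the zero function.
Both its ends are transversal, but only $f$ is positive, by
Lemma~\ref{orient}(a). So by Lemma~\ref{orient}(b) some function $sf-tg$ on it,
with $s,t>0$, has no zero in some $K_i$. As $K_i$ is convex,
\begin{equation}\label{compare}
sf>tg\ \text{ on }K_i\qquad\text{or}\qquad sf<tg\ \text{ on }K_i .
\end{equation}
Lemma~\ref{mono} gives $m_i(f)=m_i(sf)\ne m_i(tg)=m_i(g)$. Hence different
positive transversal halfspaces never cut off the same fractions. \fin

{\bf Proof of Corollary~\ref{weak}.} By (ii), each support $K_i$ is a convex
body. The measure $\mu_i+\frac1n\Vol|_{K_i}$ is nice and has support $K_i$. So
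Theorem~\ref{meas} gives $a^n\in K$ with
\[
|\mu_i\{L_{a^n}\le0\}-\al_i\mu_i(K_i)|\le\tfrac1n\Vol K_i
\quad\text{for all }i.
\]
The continuity of $a\mapsto\mu_i\{L_a\le0\}$ needs only (ii), so any limit point
$a$ of the sequence $(a^n)$ gives the required halfspace $\{L_a\le0\}$. \fin

\textbf{Remark 3.} The finite version follows from (\ref{compare}), whose proof
used only Lemma~\ref{orient}. Let $P_1,\dots,P_d\subset\R^d$ be nonempty finite
sets with well separated convex hulls $K_i$. Assume that a hyperplane through one
point of each set contains no further point of their union. For
$a\in P_1\times\dots\times P_d$, let $k_i(a)$ count the points of $P_i$ in
$\{L_a\le0\}$. If $a\ne b$, then (\ref{compare}) applies to $L_a$ and $L_b$, say
$sL_a>tL_b$ on $K_i$. Every point counted by $k_i(a)$ then has $L_b<0$, while
$L_b(b_i)=0$, so $k_i(a)<k_i(b)$. Thus $a\mapsto(k_1(a),\dots,k_d(a))$ is an
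injection into $[|P_1|]\times\dots\times[|P_d|]$. By counting, as in \cite{SZ},
it is a bijection.

\section{Proof of Theorem \ref{sphere}}

We follow \cite{BHJ} and lift by $\ell(x)=(x,|x|^2)\in\R^{d+1}$. Let $\mu_i$ be
the image under $\ell$ of the volume on $K_i$, and let $C_i=\conv\ell(K_i)$. The
sets $C_1,\dots,C_{d+1}$ are well separated, because they project onto
$K_1,\dots,K_{d+1}$.

Let $F$ be a nonconstant affine function on $\R^{d+1}$. Then $F\circ\ell$ is a
nonconstant polynomial, so its zero set has volume zero. It maps $K_i$ onto an
interval, which must be $F(C_i)$. The preimage in $K_i$ of any nonempty open
subinterval is nonempty and relatively open, and so has positive volume. It
follows that $\mu_i$ is nice with support $C_i$, and that a hyperplane meets
$C_i$ only if it meets $\ell(K_i)$.

For $a\in C_1\times\dots\times C_{d+1}$, the coefficient of $x_{d+1}$ in $L_a$ is
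$(-1)^d$ times the determinant with columns $(a_i',1)$, where $a_i'\in K_i$ is
the projection of $a_i$. It never vanishes, so its sign is constant. After
interchanging the indices $1$ and $2$ if necessary, we may assume that it is
positive. The positive transversal halfspaces are then exactly the halfspaces
\[
H=\{(x,x_{d+1}):\ x_{d+1}\le2\langle u,x\rangle+s\}
\]
whose boundary meets every $\ell(K_i)$. Now
\[
\ell^{-1}(H)=\{x:|x-u|^2\le s+|u|^2\},
\]
and $\ell^{-1}(\partial H)$ is given by the corresponding equation. The latter
set meets the disjoint sets $K_1$ and $K_2$, so $s+|u|^2>0$. Thus
$H\mapsto B=\ell^{-1}(H)$ is a bijection between the positive transversal
halfspaces and the balls whose boundary meets every $K_i$. Since
$\mu_i(H)=\Vol(B\cap K_i)$, Theorem~\ref{meas} in $\R^{d+1}$ completes the
proof. \fin

\end{document}
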